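\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}

\newcommand{\Case}[1]{\medskip\noindent\emph{Case #1:}}
\newcommand{\Claim}[1]{\medskip\noindent\emph{Claim #1.}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Kb}{\mathsf{K}^b(\mathsf{proj}\,A)}
\newcommand{\Db}{\mathsf{D}^b}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Stab}{\mathsf{Stab}}

\title{Silting-connectedness for gentle algebras}
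\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the gentle algebras whose silting objects are all related by
iterated mutation. This answers the transitivity questions of Aihara and Iyama
for the whole class of gentle algebras. Mutation is transitive except for two
explicit families, and in both of them it has infinitely many orbits. The proof
uses tilings of graded surfaces. As an application, we determine the gentle
algebras of finite global dimension whose stability manifold is connected.
\end{abstract}

\maketitle

%==========================================================
\section*{Introduction}
%==========================================================

In \cite{AI}, Aihara and Iyama introduced silting mutation. Unlike tilting
mutation, it can be performed at every summand, and they asked when it produces
all silting objects of a finite dimensional algebra from a single one
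\cite[Question 1.1]{AI}. Their question has two versions, one for irreducible
mutations and one for arbitrary mutations. An algebra for which irreducible
mutation is transitive is called \emph{silting-connected}.

Local algebras, piecewise hereditary algebras and representation-finite
symmetric algebras are silting-connected, and so are all silting-discrete
algebras \cite{AI,Ai}. In the other direction, Dugas \cite{Du} showed that both
versions of transitivity fail for the algebras
\[
1\rightrightarrows 2\rightrightarrows\cdots\rightrightarrows n,
\qquad x^2=y^2=0,
\]
where $n\geq 4$ is even and the arrows in each pair are labelled $x$ and $y$.
These algebras are gentle, so both behaviours occur among gentle algebras.

A good deal is known about silting theory for this class. Silting objects are
dissections of a surface \cite{OPS,APS}, and their mutation and reduction have
been described geometrically \cite{ChS}. Existence and completion of silting
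objects are treated in \cite{JSW}, and silting-discreteness in \cite{CJSW}.
There are also non-transitivity results for two related operations, the braid
group action on exceptional sequences \cite{CHS} and mutation within the set of
tilting objects \cite{CT}. To our knowledge, however, it has remained open which
gentle algebras are silting-connected.

In this article we settle this problem, with no restriction on the global
dimension or on the surface (Theorem~\ref{thm:algebras}). Let $A=\kk Q/I$ be a
connected gentle algebra, and let $m=2|Q_0|-|Q_1|$ be its number of permitted
threads. If $m\geq3$, then $A$ is silting-connected. If $m=2$, the only
exceptions up to derived equivalence are the algebras displayed above, for all
$n\geq4$, and their extensions by a chain of relation-full $2$-cycles. If $m=1$,
the exceptions are the algebras with exactly $|Q_0|-2$ relation-full cycles, all
of length two apart from at most one of length one and at most one of length
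three. The smallest of these has two simple modules and dimension eight. Every
exception has infinitely many mutation classes, and the two versions of the
question have the same answer (Corollary~\ref{cor:arbitrary}).

Our setting resembles that of Coelho Sim\~oes and Parsons \cite{CSP}. They
classify a family of maximal rigid objects by determining the tiles that their
arcs can cut out of a disc. They also recover a tiling from a gentle algebra by
gluing one tile for each forbidden thread. We use similar tilings on
arbitrary surfaces, and compare two of them by cutting along a common arc. This
reduces the problem to the connectedness of certain graphs of arcs. The hard
case is that of arcs with both ends on the same permitted thread, for which
rigidity is an inequality on a winding number. Our main tool is
Proposition~\ref{prop:torus}, which deals with this inequality in genus one by
averaging winding numbers over the closed geodesics of a flat torus.

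Some ingredients come from elsewhere. That silting reduction corresponds to
cutting is due to Chang and Schroll \cite{ChS}. The involution which explains
the exceptions with $m=2$ appears in \cite{Du,CHS}. We use a theorem of Harer
\cite{Har} and a surgery argument in the style of Hatcher \cite{Hat}. We were
also guided by an analogy with strata of differentials. Our two families
resemble the hyperelliptic components of \cite{KZ} and the empty strata in genus
one of \cite{MS,Bo}, and graphs of curves with prescribed winding numbers are
used to study strata in \cite{CaS}. No result on strata enters the
classification.

We end with applications to arbitrary mutations, to gentle algebras of
Gorenstein dimension at most one, and to stability conditions.

%==========================================================
\section{Background}
%==========================================================

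Let $\kk$ be an algebraically closed field. Gentle algebras are finite
dimensional and connected, and their quivers may have loops and $2$-cycles.
Paths are read from left to right. We use the terms \emph{permitted thread},
\emph{forbidden thread} and \emph{relation-full cycle} as in \cite{CSP}.
Relation-full cycles repeat no arrow and are counted up to rotation. Connected
graphs are non-empty by convention.

\subsection{Silting mutation}\label{sec:mutation}
An object $T$ of $\Kb$ is \emph{silting} if $\Hom(T,T[i])=0$ for $i>0$ and $T$
generates $\Kb$ as a thick subcategory. If $T=X\oplus U$ is basic, its
\emph{left mutation} at $X$ replaces $X$ by the cone of its minimal left
$\mathsf{add}\,U$-approximation. The mutation is \emph{irreducible} if $X$ is
indecomposable. The \emph{silting quiver} has the basic silting objects as
vertices and the irreducible left mutations as arrows, and $A$ is
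\emph{silting-connected} if this quiver is connected.

Two basic silting objects which differ in just one indecomposable summand lie in
the same component. Indeed, they are shifts of each other in the silting
reduction at their common summand \cite[Theorem 2.26]{AI}, and the shift functor
of the reduction is given by mutation \cite[Theorems 3.6 and 3.7]{IY}.

\subsection{Graded surfaces}
A \emph{graded surface} $S$ is a compact oriented surface with a line field and
a finite set of points in $\partial S$, called \emph{stops}. We write $m$ for
the number of stops, $g$ for the genus, and $n(S)=m-\chi(S)$. The boundary is
oriented so that $S$ lies to its left. A \emph{line} is a boundary interval
between consecutive stops, and a \emph{hole} is a boundary component without
stops.

The \emph{winding number} $w(c)$ of an oriented closed curve is the rotation of
its tangent relative to the line field, in units of $\pi$. A Dehn twist about
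$c$ changes $w(d)$ by $\pm\langle c,d\rangle w(c)$, where $\langle c,d\rangle$
is the algebraic intersection number. By the Poincar\'e--Hopf formula, the
winding numbers of the boundary components of a subsurface $R$ add up to
$2\chi(R)$. See \cite{LP} for these facts.

The \emph{order} of a boundary component $x$ is $o(x)=-w(x)-2$. A hole of order
zero can be filled with a disc over which the line field extends. A hole is
\emph{black} if $w(x)<0$, and \emph{white} otherwise. If $S$ is connected and
$g\geq1$, we let $\rho(S)\geq0$ be the greatest common divisor of the winding
numbers of the non-separating simple closed curves.

\begin{lemma}\label{lem:rho}
Sliding a simple closed curve across a boundary component $x$ changes its
winding number by $\pm o(x)$. If $S$ is connected and $g\geq1$, then $\rho(S)$
divides $o(x)$. Moreover, $\rho(S)\neq0$ if $S$ has a white hole or $g\geq2$.
\end{lemma}
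\begin{proof}
Apply the Poincar\'e--Hopf formula to the pair of pants bounded by $x$ and the
two curves. This gives the first two statements, and white holes have non-zero
order. If $g\geq2$, apply it to a pair of pants bounded by three non-separating
curves.
\end{proof}

\subsection{A combinatorial model for silting objects}
An \emph{arc} is a properly embedded interval whose ends lie on lines or white
holes. Isotopies may slide the ends along the boundary, but not across stops. We
fix a metric and take arcs to meet $\partial S$ at right angles.

A \emph{grading} of a path $\gamma$ is a continuous real function
$\theta_\gamma$ such that $\pi\theta_\gamma$ is an angle from the line field to
the tangent of $\gamma$. Fix gradings $\theta_\partial$ of the lines and of the
universal covers of the holes. The \emph{height} of an end $e$ of a graded arc
$\gamma$ is
\[
h(e)=\theta_\partial(e)-\theta_\gamma(e)+\tfrac12\in\bZ.
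\]
On a hole $x$, this is defined for each lift of $e$, and successive lifts have
heights differing by $w(x)$. The shift $\gamma[1]$ raises both heights by one.
The \emph{gap} of a boundary segment running from an end $e$ to an end $e'$ is
$h(e')-h(e)$.

Given a system $U$ of disjoint arcs, let $S_U$ be the graded surface obtained by
cutting along $U$ and rounding the corners. Suppose that $U$ is graded. Adding
up angles shows that a new hole $x$ of $S_U$, made of $r$ sides of arcs and $r$
segments of $\partial S$ with gaps $d_1,\dots,d_r$, satisfies
\begin{equation}\label{eq:hole}
w(x)=r+d_1+\dots+d_r.
\end{equation}

\begin{definitions}\
\begin{enumerate}
\item An \emph{open tile} is a disc with one stop. A \emph{closed tile} is an
annulus without stops, one of whose holes is black.
\item A system $D$ of disjoint arcs is a \emph{tiling} if every component of
$S_D$ is a tile. It then has $n(S)$ arcs.
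\item A system of disjoint graded arcs is \emph{monotone} if all gaps between
consecutive ends are non-negative. A \emph{silting tiling} is a monotone graded
tiling.
\item The graph $\Gamma(S)$ has the silting tilings as vertices, and two of them
are adjacent if they differ in exactly one graded arc. We write $D\sim D'$ if
$D$ and $D'$ lie in the same component.
\end{enumerate}
\end{definitions}

Let $A=\kk Q/I$ be gentle. Take an open tile for each open forbidden thread and
a closed tile for each relation-full cycle, with one side for each visit of the
thread or cycle to a vertex. Glue the two sides which belong to each vertex of
$Q$. This extends the tiling algorithm of \cite{CSP}, and gives the surface
$S_A$ of \cite{OPS,LP}, with a tiling $D_A$ indexed by $Q_0$. The line field is
chosen so that $D_A$ can be graded with all heights zero. Lines correspond to
permitted threads, and $m=2|Q_0|-|Q_1|\geq1$. All holes are black. By
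\eqref{eq:hole}, a relation-full cycle of length $k$ gives a hole of order
$k-2$.

\begin{theorem}[\cite{OPS,APS,ChS,Op}]\label{thm:model}
Let $A$ and $B$ be gentle algebras.
\begin{enumerate}
\item The basic silting objects of $\Kb$ are in bijection with the silting
tilings of $S_A$, with indecomposable summands corresponding to graded arcs.
\item $A$ and $B$ are derived equivalent if and only if there is an
orientation-preserving diffeomorphism $S_A\to S_B$ respecting the stops and the
homotopy classes of the line fields.
\end{enumerate}
\end{theorem}

In the language of \cite{APS,ChS}, lines are $\circ$-points, stops and black
holes are $\bullet$-points, and tilings are admissible dissections. A boundary
segment with gap $d$ gives a morphism of degree $-d$, so monotonicity says that
there are no morphisms of positive degree. By Subsection~\ref{sec:mutation},
\emph{the silting quiver of $A$ has the same components as $\Gamma(S_A)$}.

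We will also need the following special case of \cite[Theorem 1.4]{Har}; see
also \cite[Section 4]{Wa}.

\begin{theorem}[Harer]\label{thm:harer}
Let $S$ be connected with $g\geq1$, and let $\Delta_0,\Delta_1\subset\partial S$
be disjoint non-empty finite sets. Any two non-separating arcs from $\Delta_0$
to $\Delta_1$ are joined by a sequence of such arcs in which consecutive terms
have disjoint interiors and non-separating union.
\end{theorem}

%==========================================================
\section{Classification of silting-connected surfaces}
%==========================================================

In this section we decide when $\Gamma(S)$ is connected. The proof is by
induction on $n(S)$. Since cutting creates white holes, we work with all graded
surfaces, and not only with those of the form $S_A$.

\begin{definitions}\
\begin{enumerate}
\item A \emph{bridge} is an arc joining two different lines. A \emph{tether} is
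an arc joining a line to a white hole.
\item A \emph{loop} is an arc $\alpha$ with both ends on the same line. The
segment between its ends lies on a new hole $c_\alpha$ of $S_\alpha$. We put
$w(\alpha)=w(c_\alpha)$, and call $\alpha$ \emph{positive} if $w(\alpha)\geq1$.
\item A loop $\alpha$ is a \emph{noose} if $c_\alpha$ and a black hole of $S$
together bound a closed tile.
\item Two disjoint loops are \emph{linked} if their ends alternate along a line.
\item Bridges, tethers and nooses are \emph{elementary}. A \emph{block} is an
elementary arc or a pair of linked loops.
\end{enumerate}
\end{definitions}

By \eqref{eq:hole}, the gap between the ends of a loop $\alpha$ is
$w(\alpha)-1$. Hence a loop is monotone if and only if it is positive.
Elementary arcs are always monotone, and linked loops are non-separating.

\subsection{Cutting a silting tiling}
The first lemma is a graded form of the cutting construction of \cite{ChS}.

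\begin{lemma}\label{lem:cut}
Let $U$ be a monotone system in $S$. The new holes of $S_U$ are white. The
graded arcs of $S_U$ lift to graded arcs of $S$, and this identifies
$\Gamma(S_U)$ with the full subgraph of $\Gamma(S)$ on the tilings containing
$U$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{eq:hole}. A line of $S_U$, or the
universal cover of a new hole, consists of segments of $\partial S$ separated by
sides of arcs in $U$. On each segment, the height in $S_U$ is $h+C$ for a
constant $C$. Suppose that the boundary of $S_U$ leaves $\partial S$ at an end
$e$ of an arc and returns at its other end $e^*$. It turns left through a right
angle at both points, so the next constant is
\begin{equation}\label{eq:constant}
C'=C+1+h(e)-h(e^*).
\end{equation}

An additional end $f$ on the segment from $e$ to $e'$ preserves monotonicity
exactly when $h(e)\leq h(f)\leq h(e')$. A stop imposes no bound. In terms of the
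height in $S_U$, this assigns a non-empty interval of integers to each segment.
By \eqref{eq:constant}, each interval begins one step after the previous one
ends, so the intervals partition $\bZ$.

To lift a graded arc of $S_U$, slide each end to the unique segment whose
interval contains its height. For a monotone system this can be done
simultaneously without creating crossings, and the lifts together with $U$ form
a monotone system. This operation is inverse to cutting, and it does not change
the tiles.
\end{proof}

We write $D/U$ for the tiling of $S_U$ which corresponds to $D\supseteq U$. Call
a surface \emph{stopped} if each component has a stop or is a tile. Cutting a
stopped surface along a block gives a stopped surface.

\begin{lemma}\label{lem:block}
If $S$ is connected with $m\geq1$ and $n(S)\geq1$, then every tiling of $S$
contains a block.
\end{lemma}
\begin{proof}
Regard the lines and white holes as vertices and the arcs as edges. This graph
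is connected, because each tile retracts onto the part of its boundary away from
its stop or black hole. If there are at least two vertices, the tiling contains
a bridge or a tether. Otherwise all arcs are loops on one line. If no two are
linked, then one of them has consecutive ends, and it is a noose.
\end{proof}

The lines of $S_U$ and of $S$ correspond to each other through their initial
segments. Let $E\in\Gamma(S_U)$ and $N\gg0$. In the lift of $E[-N]$, every end
on a line of $S_U$ lies on the initial segment, far below the ends of $U$. We
say that this tiling of $S$ is obtained by \emph{lowering} $E$. Lowering takes
loops, bridges, nooses and tethers to holes of $S$ to arcs of the same kind. It
takes non-separating arcs to non-separating arcs.

\begin{lemma}\label{lem:shift}
If $S$ is stopped, then $D\sim D[1]$ for every $D\in\Gamma(S)$. Consequently, if
$U\subseteq D$, $S_U$ is stopped and $D/U\sim E$, then $D$ is equivalent to the
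tilings obtained by lowering $E$.
\end{lemma}
\begin{proof}
The second statement follows from the first, applied to $S_U$, and
Lemma~\ref{lem:cut}. We prove the first by induction on $n(S)$, and we may
assume that $S$ is connected and $n(S)\geq1$. Choose a block $U\subseteq D$. By
induction we can replace $D$ by a tiling obtained by lowering $D/U$, and we can
then shift all arcs outside $U$ by one. It remains to shift $U$ alone. If $U$ is
an elementary arc, this is an edge of $\Gamma(S)$.

Suppose that $U$ consists of linked loops, with ends in the order
$\alpha,\beta,\alpha,\beta$ and gaps $(x,y,z)$. If $y>0$, we shift $\beta$ and
then $\alpha$. If $y=0$, we use the move which shifts one arc in the surface cut
along all the others. By the proof of Lemma~\ref{lem:cut}, this move at $\beta$
changes $(x,0,z)$ into $(0,x,z+1)$. At $\alpha$, it changes $(0,0,z)$ into
$(1,z-1,0)$ when $z\geq1$. So at most three moves lead to a linked pair $U'$
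with positive middle gap. No move lowers the least height of the pair, so the
other arcs play no role. We can therefore pass from $U$ to $U'$, then to
$U'[1]$, and back to $U[1]$.
\end{proof}

\begin{corollary}\label{cor:normal}
Let $S$ be connected with $m\geq1$, and let $K$ be a component of $\Gamma(S)$.
\begin{enumerate}
\item If $g\geq1$, some tiling in $K$ contains a non-separating loop or bridge.
\item Some tiling in $K$ contains a tether or a noose for each hole.
\end{enumerate}
\end{corollary}
\begin{proof}
Choose a block $U\subseteq D\in K$. In (1), we are done unless $U$ is a tether,
a noose or a separating bridge. In those cases, some component of $S_U$ has
positive genus and a stop. In (2), each hole for which $U$ is not a tether or
noose lies in a component of $S_U$ with a stop. For both statements, apply
induction to these components and lower.
\end{proof}

For surfaces without black holes, the next lemma is contained in
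\cite[Theorem 1.1]{JSW}.

\begin{lemma}\label{lem:exist}
Let $S$ be connected with $m\geq1$. Then $\Gamma(S)$ is non-empty, except
possibly when $m=g=1$ and $\rho(S)=0$.
\end{lemma}
\begin{proof}
We use induction and Lemma~\ref{lem:cut}. If $g=0$ and $S$ is not a tile, cut
along any elementary arc. If $g\geq1$ and $m\geq2$, cut along a non-separating
bridge. Otherwise, Lemma~\ref{lem:rho} and the hypothesis give a non-separating
curve $c$ with $w(c)\neq0$. Joining the line to one side of $c$ or to the other
gives loops with winding numbers $\pm w(c)$. Cut along the positive one. The
result has a white hole, so it is not the excluded case.
\end{proof}

\begin{definition}
An arc $\alpha$ is \emph{good} if there are silting tilings containing $\alpha$
with some grading, and they all lie in one component of $\Gamma(S)$. We denote
this component by $[\alpha]$. Two arcs are \emph{compatible} if some silting
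tiling contains both.
\end{definition}

\begin{remark}\label{rem:good}
We will use the following observations repeatedly.
\begin{enumerate}
\item If $S$ is stopped, $\alpha$ is monotone and $\Gamma(S_\alpha)$ is
connected, then $\alpha$ is good, by Lemmas~\ref{lem:cut} and \ref{lem:shift}.
\item Compatible good arcs determine the same component.
\item Disjoint monotone arcs $\alpha,\beta$ are compatible if they can be graded
to form a monotone system and $\Gamma(S_{\alpha\cup\beta})\neq\emptyset$. Such
gradings exist if the arcs share no hole and $\alpha$ precedes $\beta$ on each
line that they share. They also exist if $\alpha$ is a loop and exactly one end
of $\beta$ lies between the ends of $\alpha$.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:planar}
If $S$ is connected with $m\geq1$ and $g=0$, then $\Gamma(S)$ is connected.
\end{proposition}
\begin{proof}
We may assume $n(S)\geq1$. By induction, all elementary arcs are good. There are
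no linked loops in genus zero, so every tiling contains an elementary arc. It is
enough to show that all elementary arcs determine the same component.

Call the lines and holes \emph{sites}. An elementary arc is given by a
\emph{spine}, that is, an embedded path from a line to a different site. If that
site is a black hole, the arc is the noose which surrounds the path and the
hole.

Suppose that two spines $\alpha$ and $\beta$ cross. Follow $\beta$ from an end
on a line $L$ until it first meets $\alpha$, and then follow $\alpha$ to an end
which is not on $L$. After a small push, this is a spine which is disjoint from
$\alpha$ and crosses $\beta$ fewer times than $\alpha$ does. Hence we only need
to compare disjoint, non-isotopic spines $\alpha$ and $\beta$.

If they share no hole and at most one line, then their arcs are compatible.
Indeed, the second arc remains elementary after cutting along the first, so
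Lemma~\ref{lem:exist} and Remark~\ref{rem:good} apply. Otherwise, we look for a
third spine which is in this relation with both. If some site meets neither
$\alpha$ nor $\beta$, join it, in the complement of $\alpha\cup\beta$, to a line
which meets one of them. If $\alpha$ and $\beta$ join two different lines to the
same hole, take a bridge running alongside $\alpha\cup\beta$.

In the remaining case $S$ has just two sites. Since it has two non-isotopic
spines, it is an annulus with one stop on each boundary component. Then $\alpha$
and $\beta$ form a tiling and meet both lines in the same order, so they are
compatible.
\end{proof}

\subsection{The graph of positive loops}
In this subsection, $S$ is connected, $g\geq1$, and $L$ is a fixed line.

\begin{definition}
The vertices of the graph $\cP(S)$ are the isotopy classes of positive
non-separating loops on $L$. Two vertices are adjacent if they have disjoint
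representatives.
\end{definition}

Let $B$ be the boundary component containing $L$. The Dehn twist $\tau$ about
$B$ acts on $\cP(S)$. The graph does not change if we erase all stops except one
on $B$.

\begin{lemma}\label{lem:linked}\
\begin{enumerate}
\item If $\rho(S)\neq0$, then $w$ is unbounded on the vertices of $\cP(S)$.
\item Two adjacent vertices of $\cP(S)$ are linked, or are both linked with a
third vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\gamma$ is linked with a positive loop $\alpha$, then twisting about
$c_\alpha$ changes $w(\gamma)$ by any desired multiple of $w(\alpha)$. A vertex
$\alpha$ exists by the proof of Lemma~\ref{lem:exist}, so this proves (1).

Let $\alpha,\beta$ be adjacent and not linked. Their four sides lie on three
boundary components of $S_{\alpha\cup\beta}$. One of these, $b$, contains a side
of each loop. The other two, $b_\alpha$ and $b_\beta$, contain only a side of
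$\alpha$ and only a side of $\beta$. As $\alpha$ is non-separating, the
component of $S_{\alpha\cup\beta}$ containing $b_\alpha$ also contains $b$ or
$b_\beta$. The same holds with $\alpha$ and $\beta$ exchanged. Therefore an arc
$\gamma$ joins $b_\alpha$ to $b_\beta$, and it gives a loop linked with both.
One of $c_\alpha$, $c_\beta$ is a hole of $S_{\alpha\cup\beta}$, and twisting
about it makes $\gamma$ positive.
\end{proof}

\begin{definition}
A connected graded surface is \emph{elliptic} if $m=g=1$ and the list of
non-zero orders of its holes is empty, $(\rho)$, $(-\rho)$ or $(\rho,-\rho)$,
where $\rho=\rho(S)$. This includes the case $m=g=1$, $\rho=0$.
\end{definition}

\begin{proposition}\label{prop:torus}
Suppose that $m=g=1$ and $\rho=\rho(S)\neq0$.
\begin{enumerate}
\item The powers of $\tau$ permute the components of $\cP(S)$ transitively.
\item If $S$ is not elliptic, then $\cP(S)$ is connected.
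\item If $S$ is elliptic, then $\cP(S)$ has infinitely many components.
\end{enumerate}
\end{proposition}
\begin{proof}
We draw $S$ on $\bT=\bR^2/\bZ^2$ and allow the holes to move. Let the holes be
$x_1,\dots,x_r$, with orders $o_1,\dots,o_r$. Collapsing each boundary component
of $S$ to a point gives a torus. Fix an identification of its first homology
with $\bZ^2$ which respects the intersection forms.

A \emph{position} of $S$ is an orientation-preserving diffeomorphism from $S$ to
the real oriented blow-up of $\bT$ at distinct points $0,z_1,\dots,z_r$. It must
take $B$ to the circle over $0$, take $x_i$ to the circle over $z_i$, and induce
the chosen identification. The stop becomes a unit vector $u$ at $0$, and we
consider positions up to isotopies which keep $u$ fixed. By the Birman exact
sequence \cite[Chapters 4 and 9]{FM}, the space of positions is the universal
cover $Z\times\bR$ of the space of tuples $(z_1,\dots,z_r;u)$. Here $Z$ covers
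the configuration space of the $z_i$, and $\bR$ records the argument of $u$. The
twist $\tau$ translates $\bR$ by $\pm2\pi$.

Fix a position and a primitive vector $v\in\bZ^2$. The \emph{level} of a point
$y$ is $\det(v,y)$. Let $F(v,t)$ be the winding number of the closed geodesic at
level $t$, oriented by $-v$. This is a periodic step function of $t$. By the
Poincar\'e--Hopf formula, each hole $x_i$ contributes a jump of $o_i$ as $t$
increases through the level of $z_i$.

Let $\pi\varphi$ be the angle of the line field on $\bT$. The form $d\varphi$ is
well defined and integrable, and the mean of $F(v,\cdot)$ is
$\int_\bT d\varphi(v)$. This is linear in $v$. Hence there is a function
$a\colon Z\to\bR^2$ such that
\[
\int_{-1}^0F(v,t)\,dt=\det(a,v)\quad\text{for all primitive }v.
\]
Writing $\{\cdot\}$ for the fractional part, we obtain
\begin{equation}\label{eq:mean}
F(v,0^-)=\det(a,v)+\sum_i o_i\{\det(v,z_i)\}.
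\end{equation}
Moving $z_i$ by a small vector $\xi$ displaces its jump by $\det(v,\xi)$, and so
changes the mean by $\det(o_i\xi,v)$. Thus, for lifts
$\tilde z_i\colon Z\to\bR^2$ and a constant $a_0$,
\begin{equation}\label{eq:a}
a=a_0+\sum_i o_i\tilde z_i,\qquad
F(v,0^-)=\det(a_0,v)-\sum_i o_i\lfloor\det(v,\tilde z_i)\rfloor.
\end{equation}
Since $\rho$ divides $F(v,0^-)$ and every $o_i$, we have $a_0\in\rho\bZ^2$.

Let $Y$ be the open set of positions in which $a\neq0$ and $u$ is not a positive
multiple of $a$. Equivalently, the open convex cone
\[
V=\{v\in\bR^2\mid\det(v,u)>0,\ \det(a,v)>0\}
\]
is non-empty. For a primitive $v\in V$, there is a level $t\in(-1,0)$ which
contains no hole and has $F(v,t)\geq1$. Choose a path from $B$ to this geodesic
along which the level decreases strictly from $0$ to $t$. Go out along one side
of the path, once round the geodesic, and back along the other side. We call the
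resulting loop a \emph{$v$-lasso}. Its winding number is $F(v,t)$, so it is a
vertex of $\cP(S)$.

\Claim{1} In a fixed position, all $v$-lassos lie in one component of $\cP(S)$.

Truncating the path of a lasso at a higher level where $F\geq1$ gives a lasso
disjoint from it. So it is enough to compare lassos at the same level $t$. Their
paths are homotopic through descending paths, crossing holes one at a time. We
may therefore assume that the paths agree outside a small disc around one hole.

Extend both paths by a common descending path from level $t$ to level $-1$,
ending on $L$. This gives two loops $\beta$ and $\beta'$ which can be made
disjoint, and each is linked with the corresponding lasso. Twisting about a
geodesic just below level $t$ does not affect the lassos, and it changes
$w(\beta)$ and $w(\beta')$ by the same number $\pm F(v,t)$. After enough twists
in the right direction both are positive, which proves the claim.

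\Claim{2} This component does not depend on $v\in V$.

Any two primitive vectors in $V$ are joined by a sequence of primitive vectors
in $V$ in which consecutive terms form a basis of $\bZ^2$. So let $v,v'\in V$ be
a basis, and choose levels $t,t'$ for them as above. The two geodesics cross
once, at the point $y$ with $\det(v,y)=t$ and $\det(v',y)=t'$. The segment from
$0$ to $y$, perturbed to avoid the holes, descends for both $v$ and $v'$. The
two lassos which it defines are linked, and the claim follows.

\medskip
Lassos persist under small changes of position. We have therefore defined a
$\tau$-equivariant map $\kappa\colon\pi_0(Y)\to\pi_0(\cP(S))$.

\Claim{3} The map $\kappa$ is surjective.

By the classification of surfaces, every non-separating loop $\alpha$ is
\emph{straight} in some position. By this we mean that it is the geodesic from
$0$ to a primitive vector $v$ with $\det(v,u)>0$. Then $w(\alpha)=F(v,0^-)$.
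Suppose that $\alpha$ is positive. Keeping $\alpha$ straight, move all holes to
levels just above $-1$. By \eqref{eq:mean}, we then have $\det(a,v)>0$. Thus
$v\in V$, and $\alpha$ is a $v$-lasso at a level just below $0$.

\Claim{4} The powers of $\tau$ act transitively on $\pi_0(Y)$. If $S$ is not
elliptic, then $Y$ is connected.

If all $o_i$ vanish, then $a=a_0$. This is non-zero, since otherwise
\eqref{eq:a} would give $w(\alpha)=0$ for all non-separating loops. If some
$o_i$ is non-zero, then $a$ is a submersion. In both cases,
$Z\setminus a^{-1}(0)$ is connected. The space $Y$ is a bundle over it whose
fibre is $\bR$ minus a coset of $2\pi\bZ$, and this gives the first statement.
If $a$ has a zero, then a small circle around $a^{-1}(0)$ changes the argument
of $a$ by $2\pi$, and so $Y$ is connected.

Suppose that $a$ has no zero. If all $o_i$ vanish, then $S$ is elliptic, so
assume they do not. The tuple $(\tilde z_i)$ takes every value outside the
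affine subspaces $\tilde z_i=\lambda$ and $\tilde z_i-\tilde z_j=\lambda$, where
$\lambda\in\bZ^2$. These countably many subspaces cover the subspace
$a_0+\sum o_i\tilde z_i=0$, which has the same dimension, so one of them equals
it. This means that the non-zero orders are $(o)$ or $(o,-o)$ for some $o$, and
that $a_0\in o\bZ^2$. By \eqref{eq:a}, $o$ divides the winding number of every
non-separating loop. Hence $\rho=|o|$ and $S$ is elliptic.

\medskip
Claims 3 and 4 give (1) and (2). For (3), let $S$ be elliptic. Then either $a$
is a non-zero constant, or $a/\rho$ is congruent modulo $\bZ^2$ to $\pm z_i$ or
to $z_i-z_j$. So $a$ has no zero. Since $Z$ is simply connected, $a$ has a
continuous argument, and the powers of $\tau$ act freely on $\pi_0(Y)$.

Let a vertex $\alpha$ of $\cP(S)$ be straight in some position. We have
$w(\alpha)\geq\rho$, while the sum in \eqref{eq:mean} is less than $\rho$. Hence
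$\det(a,v)>0$ and the position lies in $Y$. Moreover, the positions in which
$\alpha$ is straight form a connected set. Indeed, a homeomorphism of $\bT$
which fixes $0$, preserves an oriented closed geodesic through $0$ and acts
trivially on homology is isotopic to the identity through such homeomorphisms.

Thus $\alpha$ determines a component of $Y$. Two linked loops are straight in a
common position, so they determine the same component. By
Lemma~\ref{lem:linked}, we obtain a $\tau$-equivariant map
$\pi_0(\cP(S))\to\pi_0(Y)$, and (3) follows.
\end{proof}

\begin{corollary}\label{cor:torus}
Suppose that $m=g=1$ and $\rho(S)\neq0$. Every vertex of $\cP(S)$ is good, and
$\alpha\mapsto[\alpha]$ induces a surjection
$\pi_0(\cP(S))\to\pi_0(\Gamma(S))$. It is a bijection if $S$ has no white holes.
\end{corollary}
\begin{proof}
Cutting along a vertex, or along two linked vertices, gives a connected surface
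of genus zero. So vertices are good by Proposition~\ref{prop:planar}, and linked
vertices are compatible. The map is well defined by Lemma~\ref{lem:linked} and
surjective by Corollary~\ref{cor:normal}.

If there are no white holes, every silting tiling consists of loops, and two of
them are linked because $g=1$. Its non-separating loops lie in one component of
$\cP(S)$, and it shares at least one of them with each adjacent tiling. This
defines an inverse map.
\end{proof}

\begin{proposition}\label{prop:higher}
If $g\geq2$, then $\cP(S)$ is connected.
\end{proposition}
\begin{proof}
We may assume $m=1$, and we use induction on $g$. Let $S_c$ be the surface
obtained by cutting along a non-separating simple closed curve $c$. Its two new
holes have orders $-2\pm w(c)$, so $\rho(S_c)\neq0$. By induction or by
Proposition~\ref{prop:torus}(1), the image of $\cP(S_c)$ lies in a single
$\tau$-orbit $O(c)$ of components of $\cP(S)$.

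Suppose that $c$ and $c'$ cross once. The complement of a neighbourhood of
$c\cup c'$ has positive genus and a hole of order $-4$. By Lemmas~\ref{lem:rho}
and \ref{lem:linked}, it contains a positive non-separating loop, so
$O(c)=O(c')$. Any two non-separating curves are joined by a sequence of curves
in which consecutive terms cross once \cite[Lemma 4.5]{FM}. Also, every vertex
of $\cP(S)$ comes from some $\cP(S_c)$. Hence there is only one $\tau$-orbit of
components.

By Lemma~\ref{lem:linked}, we can choose $c$ with $|w(c)|\geq3$. The orders
$-2\pm w(c)$ are then non-zero and not opposite, so $S_c$ is not elliptic and
$\cP(S_c)$ is connected. Thus $\tau$ fixes a component of $\cP(S)$, which must
be the only one.
\end{proof}

\subsection{Symmetric tilings}
In this subsection, $S$ is connected and has two lines, $L_1$ and $L_2$. We
write $h_i(e)$ for the height of a graded bridge $e$ on $L_i$.

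\begin{definition}
A silting tiling is \emph{symmetric} if it consists of bridges $e_1,\dots,e_n$
which meet both lines in this order, and $h_1(e_i)-h_2(e_i)$ does not depend on
$i$. A connected graded surface $S$ is \emph{hyperelliptic} if $m=2$, all holes
have order zero, and the surface $\bar S$ obtained by filling them has a
symmetric tiling with at least four arcs.
\end{definition}

Note that $n(\bar S)=2g+b$, where $b\in\{1,2\}$ is the number of boundary
components with stops.

\begin{lemma}\label{lem:noloops}
Suppose that $m=2$ and $g\geq1$, and that no tiling in some component $K$ of
$\Gamma(S)$ contains a non-separating loop. Then all holes have order zero, and
$\bar S$ has a symmetric tiling.
\end{lemma}
\begin{proof}
We begin with an observation about two bridges $e,f$ in a silting tiling.
\begin{itemize}
\item[$(*)$] If the lift of $f[j]$ from $S_e$ to $S$ is a bridge for all
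$j\in\bZ$, then $e$ and $f$ meet both lines in the same order, and
$h_1(e)-h_1(f)=h_2(e)-h_2(f)$.
\end{itemize}
Indeed, each line of $S_e$ starts on one of $L_1,L_2$ and ends on the other.
Taking $j\ll0$ shows that $f$ has one end on each line of $S_e$. As $j$
increases, the two ends must pass $e$ at the same time, and this gives $(*)$.

By Lemma~\ref{lem:shift}, the hypothesis on $K$ passes to the component of $D/U$
whenever $U\subseteq D\in K$ and $S_U$ is stopped.

\Case{$S$ has no holes} Suppose that a tiling in $K$ contains a separating arc.
Each side contains a tile, so each side has exactly one stop. One side has
positive genus, and Corollary~\ref{cor:normal} yields a non-separating loop
there, a contradiction. Hence all tilings in $K$ consist of bridges, and they
are symmetric by $(*)$.

\Case{$S$ has holes} By Corollary~\ref{cor:normal}, some $D\in K$ contains a
system $U$ with one tether or noose for each hole. Ignoring closed tiles, $S_U$
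has no holes. So $D/U$ is symmetric, with arcs $e_1,\dots,e_n$ and $n\geq3$.

Fix a hole $x$, with arc $\alpha\in U$. To show that $o(x)=0$, we may cut along
the rest of $U$ and assume that $U=\{\alpha\}$. In $S_\alpha$, shift $e_1$ far
down, and shift $e_n,\dots,e_2$ far up, one at a time. The lifts of $e_1$ and
$e_2$ are then bridges, with $\alpha$ between them on one line. By
\eqref{eq:constant}, passing $\alpha$ changes the constant $C$ by $-o(x)$,
whether $\alpha$ is a noose or a tether. So the gaps from $e_1$ to $e_2$ on the
two lines of $S$ differ by $o(x)$.

On the other hand, $e_1\cup e_2$ is non-separating. Indeed, all its sides lie on
the two lines of the cut surface, and $e_3$ joins these lines. Hence every lift
of $e_1[j]$ from $S_{e_2}$ is non-separating, and so is a bridge by hypothesis.
Now $(*)$ gives $o(x)=0$.

Thus the original system $U$ consists of nooses which cut off discs in $\bar S$.
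Lowering $D/U$ and deleting $U$ gives a symmetric tiling of $\bar S$.
\end{proof}

The next proof follows the idea of \cite{Du,CHS}.

\begin{proposition}\label{prop:hyper}
If $S$ is hyperelliptic, then $\Gamma(S)$ has infinitely many components.
\end{proposition}
\begin{proof}
Let $S'$ be obtained by filling one hole of order zero, and let $D\in\Gamma(S)$.
By \eqref{eq:hole}, the tile around this hole has either one side, or two sides
and both gaps zero. In the first case its arc becomes trivial in $S'$. In the
second, its two arcs become isotopic as graded arcs. So the non-trivial graded
isotopy classes in $S'$ of the arcs of $D$ form a silting tiling. This map sends
adjacent tilings to adjacent or equal tilings. It is surjective, since we can
double an arc and place the hole between the two copies. We may therefore assume
that $S$ has no holes.

Let $D=\{e_1,\dots,e_n\}$ be symmetric. Then $S$ is a union of collars of the
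two lines and $n$ bands. It has an orientation-preserving involution $\iota$
which exchanges the lines and reverses each $e_i$. Cutting along all arcs but
$e_i$ gives a disc with two stops, whose only tiling is $\{e_i\}$. The
involution matches the segments of the two lines of this disc. Since $D$ is
symmetric, matching segments have the same intervals of heights, up to a common
constant. So the lift of $e_i[j]$ is an $\iota$-invariant bridge, and the new
tiling is symmetric. It follows that all arcs of all tilings in the component of
$D$ are $\iota$-invariant up to isotopy.

We next find a separating curve $c$ which is not isotopic to $\iota c$. If $n$
is even, then $\iota$ exchanges the two boundary components, and we take $c$
parallel to one of them. If $n$ is odd, consider the subsurface formed by the
collars and the first four bands. Its two boundary curves $d$ and $\iota d$ are
disjoint, non-separating in $S$, and not isotopic. Let $c$ bound a one-holed
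torus $H$ containing $d$. If $\iota c$ were isotopic to $c$, then $\iota d$
would be isotopic into $H$, and hence to $d$. So $c$ is as required.

The twist $T_c$ preserves winding numbers, so it induces an automorphism of
$\Gamma(S)$. Suppose that $T_c^jD\sim D$. Then
$T_c^je_i=\iota T_c^je_i=T_{\iota c}^je_i$ for all $i$. Since the $e_i$ cut $S$
into discs, $T_c^j=T_{\iota c}^j$. This forces $j=0$, by
\cite[Section 3.3]{FM}.
\end{proof}

\subsection{The classification}
We can now put these results together.

\begin{theorem}\label{thm:surfaces}
Let $S$ be a connected graded surface with at least one stop.
\begin{enumerate}
\item If $S$ is neither elliptic nor hyperelliptic, then $\Gamma(S)$ is
connected.
\item If $S$ is hyperelliptic, or is elliptic with $\rho(S)\neq0$ and no white
holes, then $\Gamma(S)$ has infinitely many components.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (2) follows from Propositions~\ref{prop:hyper} and \ref{prop:torus} and
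Corollary~\ref{cor:torus}. We prove (1) by induction on $n(S)$. By
Lemma~\ref{lem:exist}, $\Gamma(S)$ is non-empty. The case $g=0$ is
Proposition~\ref{prop:planar}. The case $m=g=1$ follows from
Proposition~\ref{prop:torus} and Corollary~\ref{cor:torus}. Two cases remain.

\Case{$m\geq3$ and $g\geq1$, or $m=2$ and $g=1$}
Cut along a non-separating bridge or a positive non-separating loop. The result
is connected and has $m$ stops. If $m=2$, it has genus zero, or it has genus one
and both stops on the same boundary component. So it is neither elliptic nor
hyperelliptic, and the arc is good.

A positive non-separating loop $\alpha$ is compatible with a non-separating
bridge, namely any arc of $S_\alpha$ from $c_\alpha$ to a line which $\alpha$
does not meet. By Corollary~\ref{cor:normal}, every component is therefore
determined by a non-separating bridge. Any two lines are joined by such a
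bridge. Apply Theorem~\ref{thm:harer}, with $\Delta_0$ a point on one line and
$\Delta_1$ a point on each other line. We see that it suffices to prove
$[\alpha]=[\beta]$ for disjoint bridges $\alpha,\beta$ with non-separating
union.

Such bridges are compatible unless they join the same two lines in opposite
orders. So assume that $\alpha$ precedes $\beta$ on $L_1$ and follows it on
$L_2$. The two segments between them lie on a new hole of
$S_{\alpha\cup\beta}$. If $m\geq3$, join the segment on $L_1$ to a third line by
an arc of $S_{\alpha\cup\beta}$. This gives a non-separating bridge which is
compatible with both $\alpha$ and $\beta$, and we are done.

Now let $m=2$ and $g=1$. In $S_\alpha$, the arc $\beta$ is a non-separating
loop. Hence $S_\alpha$ has genus one, and $L_1,L_2$ lie on different boundary
components $B_1,B_2$ of $S$. The loop $\beta$ runs from the initial segment of
$L_2$ to the final segment of $L_1$.

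Consider all non-separating loops of $S_\alpha$ which join these two segments.
They are non-separating bridges in $S$. If two of them are disjoint with
non-separating union, then they are linked, because the genus is one. They then
meet $L_1$ and $L_2$ in the same order, and so they are compatible in $S$. By
Theorem~\ref{thm:harer}, all these loops determine the component $[\beta]$.

If $\rho(S_\alpha)\neq0$, then Lemma~\ref{lem:linked} gives such a loop $\gamma$
with $w(\gamma)\geq2$. By \eqref{eq:hole}, the two gaps between $\alpha$ and
$\gamma$ add up to $w(\gamma)-2$. So $\gamma$ can be graded to make both
non-negative. Then $\alpha$ and $\gamma$ are compatible, and
$[\alpha]=[\gamma]=[\beta]$. The same argument applies if $\rho(S_\beta)\neq0$.

Suppose finally that $\rho(S_\alpha)=\rho(S_\beta)=0$. Take a curve in
$S_\alpha$ which crosses $\beta$ once, and slide it along $\beta$ across $B_1$.
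The result is a curve in $S_\beta$ which crosses $\alpha$ once. Both curves have
winding number zero, so $o(B_1)=0$. Every non-separating curve in $S$ can be
moved off $\alpha$ by sliding it across $B_1$, and hence $\rho(S)=0$. Thus $S$
has no positive non-separating loop. Since $2g+b=4$, Lemma~\ref{lem:noloops}
shows that $S$ is hyperelliptic, a contradiction.

\Case{$m\leq2$ and $g\geq2$} We first prove two claims.

\Claim{1} Every positive non-separating loop $\alpha$ is good.

The surface $S'=S_\alpha$ has the white hole $x=c_\alpha$, so it is not
hyperelliptic. By induction, we only need to consider $m=1$ and $g=2$. Choose a
non-separating curve $c$ in $S'$ with $w(c)\neq0$, and a tether $\beta$ to $x$
which is disjoint from $c$. By Lemma~\ref{lem:linked}, there is a non-separating
loop $\delta$ in $S'_\beta$ with $w(\delta)>|o(x)|$. We view it as a vertex of
$\cP(S')$ whose ends come after the end of $\beta$.

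Let $\tau$ and $\sigma$ be the twists about the boundary components of $S'$ and
of $S'_\beta$ which contain the stop. The loops $\delta_j=\sigma^j\delta$ have
all the properties just listed for $\delta$. The mapping class $\tau^{-1}\sigma$
acts on loops by pushing $x$ once around the boundary component with the stop.
This path crosses $\delta_j$ twice. Each crossing replaces a loop by a disjoint
one and changes its winding number by $\pm o(x)$, so the intermediate loop is
positive. Hence $\delta_j$ and $\tau^{-1}\delta_{j+1}$ lie in the same component
of $\cP(S')$.

By Proposition~\ref{prop:torus}(1), every component of $\cP(S')$ therefore
contains some $\delta_j$. Each $\delta_j$ is compatible with $\beta$. By
Corollary~\ref{cor:torus}, every component of $\Gamma(S')$ has a tiling which
contains $\beta$. By Lemma~\ref{lem:shift}, we may prescribe the grading of
$\beta$.

Now let $D_1,D_2\in\Gamma(S)$ contain $\alpha$. After a shift, they give it the
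same grading. Then, for every $N$, both are equivalent to tilings which contain
the lift $\beta_N$ of $\beta[-N]$. This lift is a loop linked with $\alpha$. The
height of one end stays between the heights of $\alpha$, while that of the other
tends to $-\infty$. Hence $w(\beta_N)\to\infty$. The surface $S_{\beta_N}$ has a
hole of order $-w(\beta_N)-2$, and $\rho(S_{\beta_N})$ divides $w(c)$. So it is
not elliptic for large $N$. Then $\beta_N$ is good, and $D_1\sim D_2$.

\Claim{2} If $\alpha$ and $\beta$ are linked positive loops, then
$[\alpha]=[\beta]$.

By Lemma~\ref{lem:exist}, the loops are compatible unless
$R=S_{\alpha\cup\beta}$ has one stop, genus one and $\rho(R)=0$. In that case,
choose a non-separating loop $\gamma$ in $R$ such that the six ends appear in
$S$ in the order $\alpha,\gamma,\beta,\alpha,\gamma,\beta$. The new hole of
$R_\gamma$ has winding number zero. So \eqref{eq:hole} gives
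\[
0=3+(w(\alpha)-1)+(w(\beta)-1)-(w(\gamma)-1),
\]
where all three loops are taken in $S$. Thus $\gamma$ is positive.

Take a curve in $R$ which crosses $\gamma$ once. In $S_\alpha$, slide it along
$\gamma$ across the hole $c_\alpha$. The result is disjoint from $\gamma$ and
crosses $\beta$ once, so it is a non-separating curve in
$S_{\alpha\cup\gamma}$. Its winding number is $\pm(w(\alpha)+2)\neq0$. Hence
$\gamma$ is compatible with $\alpha$. In the same way it is compatible with
$\beta$, which proves the claim.

\medskip
By the two claims, Lemma~\ref{lem:linked} and Proposition~\ref{prop:higher}, the
positive non-separating loops on a given line all determine the same component.
Suppose that $m=2$ and that $\alpha$ is such a loop on one line. Then $S_\alpha$
has positive genus and a white hole, so it contains a positive non-separating
loop on the other line. This loop is compatible with $\alpha$, and hence both
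lines give the same component.

Finally, every component contains a tiling with a non-separating loop. This
follows from Corollary~\ref{cor:normal} if $m=1$, and from
Lemma~\ref{lem:noloops} if $m=2$. Therefore $\Gamma(S)$ is connected.
\end{proof}

%==========================================================
\section{Silting-connected gentle algebras}
%==========================================================

We now translate Theorem~\ref{thm:surfaces} into the language of quivers with
relations.

\begin{definition}
For $n\geq4$ and $p\geq0$, let $\Lambda_{n,p}$ be the following gentle algebra.
Its vertices are $1,\dots,n+p$. Its arrows are those of the two paths
\begin{gather*}
1\xrightarrow{a}2\xrightarrow{a}\cdots\xrightarrow{a}n+p,\\
1\xrightarrow{b}\cdots\xrightarrow{b}n-1\xrightarrow{b}n+p
\xrightarrow{b}n+p-1\xrightarrow{b}\cdots\xrightarrow{b}n.
\end{gather*}
The relations are all compositions $ab$ and $ba$.
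\end{definition}

After relabelling the arrows, $\Lambda_{n,0}$ is the algebra displayed in the
introduction.

\begin{lemma}\label{lem:lambda}
The surface $S_A$ is hyperelliptic if and only if $A$ is derived equivalent to
some $\Lambda_{n,p}$.
\end{lemma}
\begin{proof}
The algebra $\Lambda_{n,p}$ has two permitted threads and $p$ relation-full
cycles, each of length two. When the corresponding holes are filled, the arcs
$n,\dots,n+p$ become isotopic, and a symmetric tiling with $n$ arcs remains. So
its surface is hyperelliptic.

By Theorem~\ref{thm:model}(2), it remains to see that a hyperelliptic surface
$S$ is determined by $n=n(\bar S)$ and its number $p$ of holes. A symmetric
tiling with $n$ arcs determines $\bar S$ and its stops. After regrading the arcs
and lines we may take all heights to be zero, and this determines the line field
up to homotopy. Finally, $S$ is obtained by removing $p$ discs from $\bar S$,
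and any two choices of discs are isotopic.
\end{proof}

\begin{theorem}\label{thm:algebras}
A connected gentle algebra $A=\kk Q/I$ is silting-connected if and only if it
satisfies neither of the following conditions.
\begin{enumerate}
\item[(i)] $|Q_1|=2|Q_0|-1$, there are exactly $|Q_0|-2$ relation-full cycles,
and all of them have length two, apart from at most one of length one and at
most one of length three.
\item[(ii)] $A$ is derived equivalent to $\Lambda_{n,p}$ for some $n\geq4$ and
$p\geq0$.
\end{enumerate}
If (i) or (ii) holds, then the silting quiver of $A$ has infinitely many
components. In particular, $A$ is silting-connected whenever
$|Q_1|\leq2|Q_0|-3$.
\end{theorem}
\begin{proof}
The surface $S_A$ has one stop if and only if $|Q_1|=2|Q_0|-1$. Suppose that
this holds, and let $p$ be the number of relation-full cycles. Then
$|Q_0|=n(S_A)=2g+p$, so $g=1$ if and only if $p=|Q_0|-2$. In that case, $D_A$
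contains a non-separating loop. Its gap is zero, so its winding number is one,
and $\rho(S_A)=1$. A relation-full cycle of length $k$ gives a hole of order
$k-2$. Hence $S_A$ is elliptic if and only if (i) holds.

Since $S_A$ has no white holes, the result follows from
Theorems~\ref{thm:model} and \ref{thm:surfaces} and Lemma~\ref{lem:lambda}. The
last statement is the case $m\geq3$.
\end{proof}

\begin{example}
Let $Q$ have arrows $\alpha,\gamma\colon1\to2$ and $\beta\colon2\to1$, and let
$I=\langle\beta\alpha,\gamma\beta\rangle$. This algebra has dimension eight and
global dimension three. It has no relation-full cycles, so it satisfies (i).
Thus an algebra of finite global dimension with two simple modules need not be
silting-connected.
\end{example}

\begin{example}\label{ex:three}
Consider the gentle algebra whose only permitted thread is
$1\to2\to3\to1\to2\to3$, with arrows $a_1,\dots,a_5$. Its only relation-full
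cycle is $a_1a_5a_3$, so it satisfies (i). Its open forbidden thread is
$a_4a_2$.
\end{example}

\begin{remark}
The tiling algebras of \cite{CSP} come from planar graphs, so their surfaces
have genus zero. They are all silting-connected.
\end{remark}

%==========================================================
\section{Applications}
%==========================================================

We conclude with three consequences of Theorem~\ref{thm:algebras}.

\subsection{Arbitrary mutations}
For silting objects $T$ and $T'$, write $T\geq T'$ if $\Hom(T,T'[i])=0$ for all
$i>0$.

\begin{lemma}\label{lem:twoterm}
Let $A$ be gentle. Basic silting objects with $T\geq T'\geq T[1]$ lie in the
same component of the silting quiver.
\end{lemma}
\begin{proof}
By \cite{IJY}, the basic silting objects between $T$ and $T[1]$ correspond,
summand by summand, to the support $\tau$-tilting pairs over $\End(T)$. This
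algebra is a product of gentle algebras \cite{SZ}, and the mutation graph of
support $\tau$-tilting pairs over a gentle algebra is connected \cite{FGLZ}.
\end{proof}

Every left mutation of $T$ lies between $T$ and $T[1]$. We therefore obtain an
answer to the second version of the question of Aihara and Iyama.

\begin{corollary}\label{cor:arbitrary}
Let $A$ be gentle. Mutation at arbitrary summands is transitive on the basic
silting objects of $\Kb$, unless $A$ satisfies (i) or (ii) of
Theorem~\ref{thm:algebras}. In those cases it has infinitely many orbits.
\end{corollary}

\subsection{Gorenstein dimension}
If a gentle algebra has a non-trivial open forbidden thread, then its Gorenstein
dimension is the greatest length of such a thread \cite{GR}.

\begin{corollary}
Every gentle algebra of Gorenstein dimension at most one is silting-connected.
In particular, this holds for the Jacobian algebras of triangulations of
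unpunctured surfaces.
\end{corollary}
\begin{proof}
There are $m$ open forbidden threads. Their lengths add up to
$2|Q_0|-m-\sum_x(o(x)+2)$, where $x$ runs over the holes of $S_A$. If $S_A$ is
elliptic, this equals $3-\sum_xo(x)\geq2$, and there is one thread. If $S_A$ is
hyperelliptic, it equals $2n(\bar S_A)-2\geq6$, and there are two threads. In
both cases the Gorenstein dimension is at least two. The last statement follows
from \cite[Theorem 2.7]{ABCP}.
\end{proof}

The bound is sharp, since the algebra in Example~\ref{ex:three} has Gorenstein
dimension two.

\subsection{Stability conditions}
Suppose that $\kk$ has characteristic zero, and let $A$ be gentle of finite
global dimension. Let $\Stab(A)$ be the space of stability conditions on
$\Db(A)$ which have the support property with respect to $K_0(A)$. By
\cite[Theorem 2]{Ta}, each of them comes from a flat surface as in \cite{HKK}.
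The strip decompositions of \cite{HKK} then show that, if $\mathsf{P}$ is its
slicing, the heart $\mathsf{P}(\phi,\phi+1]$ is a length category for a dense
set of $\phi\in\bR$.

\begin{corollary}
The components of $\Stab(A)$ are in bijection with those of the silting quiver
of $A$. Hence $\Stab(A)$ is connected, unless $|Q_0|=2$ and $|Q_1|=3$, or $A$ is
derived equivalent to $\Lambda_{n,0}$ for some $n\geq4$. In those cases it has
infinitely many components.
\end{corollary}
\begin{proof}
By \cite{KY}, basic silting objects correspond to bounded t-structures with
length heart. This bijection respects the partial orders, and it takes
irreducible mutations to simple tilts. Given a stability condition, choose
$\phi$ such that $\mathsf{P}(\phi,\phi+1]$ is a length heart, and take the
component of the corresponding silting object. By density and
Lemma~\ref{lem:twoterm}, this component does not depend on $\phi$.

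If two slicings $\mathsf{P}$ and $\mathsf{P}'$ are at distance less than
$\frac14$, choose $\phi$ and $\phi'$ with $\frac14<\phi'-\phi<\frac34$. Then
$\mathsf{P}({>}\,\phi+1)\subseteq\mathsf{P}'({>}\,\phi')\subseteq
\mathsf{P}({>}\,\phi)$. By Lemma~\ref{lem:twoterm}, our map is locally constant,
so it is defined on components.

The stability conditions with a given length heart form a non-empty connected
set, and every stability condition can be rotated into one of these sets. The
sets attached to two length hearts related by a simple tilt have intersecting
closures \cite[Lemma 5.5]{Br}. So the map is bijective. Since $A$ has no
relation-full cycles, the remaining statements follow from
Theorem~\ref{thm:algebras}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ai} T. Aihara, \emph{Tilting-connected symmetric algebras}, Algebr.
Represent. Theory 16 (2013).
\bibitem{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated
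categories}, J. Lond. Math. Soc. 85 (2012).
\bibitem{APS} C. Amiot, P.-G. Plamondon and S. Schroll, \emph{A complete derived
invariant for gentle algebras via winding numbers and Arf invariants}, Selecta
Math. 29 (2023).
\bibitem{ABCP} I. Assem, T. Br\"ustle, G. Charbonneau-Jodoin and P.-G.
Plamondon, \emph{Gentle algebras arising from surface triangulations}, Algebra
Number Theory 4 (2010).
\bibitem{Bo} C. Boissy, \emph{Connected components of the strata of the moduli
space of meromorphic differentials}, Comment. Math. Helv. 90 (2015).
\bibitem{Br} T. Bridgeland, \emph{Spaces of stability conditions}, Proc. Sympos.
Pure Math. 80 (2009).
\bibitem{CaS} A. Calderon and N. Salter, \emph{Framed mapping class groups and
the monodromy of strata of abelian differentials}, J. Eur. Math. Soc. 25 (2023).
\bibitem{CHS} W. Chang, F. Haiden and S. Schroll, \emph{Braid group actions on
branched coverings and full exceptional sequences}, arXiv:2301.04398.
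\bibitem{CJSW} W. Chang, H. Jin, S. Schroll and Q. Wang, \emph{On the
$\tau$-tilting finiteness and silting-discreteness of graded (skew-) gentle
algebras}, arXiv:2512.24316.
\bibitem{ChS} W. Chang and S. Schroll, \emph{A geometric realization of silting
theory for gentle algebras}, Math. Z. 303 (2023).
\bibitem{CT} W. Chang and Q. Tang, \emph{Global-dimension spectra of gentle
algebras}, arXiv:2611.12492.
\bibitem{CSP} R. Coelho Sim\~oes and M. J. Parsons, \emph{Endomorphism algebras
for a class of negative Calabi-Yau categories}, J. Algebra 491 (2017).
\bibitem{Du} A. Dugas, \emph{Some algebras that are not silting connected},
arXiv:1906.08348.
\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.
\bibitem{FGLZ} C. Fu, S. Geng, P. Liu and Y. Zhou, \emph{On support
$\tau$-tilting graphs of gentle algebras}, J. Algebra 628 (2023).
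\bibitem{GR} Ch. Gei\ss\ and I. Reiten, \emph{Gentle algebras are Gorenstein},
Fields Inst. Commun. 45 (2005).
\bibitem{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and
stability structures}, Publ. Math. IH\'ES 126 (2017).
\bibitem{Har} J. Harer, \emph{Stability of the homology of the mapping class
groups of orientable surfaces}, Ann. of Math. 121 (1985).
\bibitem{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl.
40 (1991).
\bibitem{IJY} O. Iyama, P. J\o rgensen and D. Yang, \emph{Intermediate
co-t-structures, two-term silting objects, $\tau$-tilting modules, and torsion
classes}, Algebra Number Theory 8 (2014).
\bibitem{IY} O. Iyama and D. Yang, \emph{Silting reduction and Calabi-Yau
reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem{JSW} H. Jin, S. Schroll and Z. Wang, \emph{A complete derived invariant
and silting theory for graded gentle algebras}, arXiv:2303.17474.
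\bibitem{KY} S. Koenig and D. Yang, \emph{Silting objects, simple-minded
collections, t-structures and co-t-structures for finite-dimensional algebras},
Doc. Math. 19 (2014).
\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the
moduli spaces of Abelian differentials with prescribed singularities}, Invent.
Math. 153 (2003).
\bibitem{LP} Y. Lekili and A. Polishchuk, \emph{Derived equivalences of gentle
algebras via Fukaya categories}, Math. Ann. 376 (2020).
\bibitem{MS} H. Masur and J. Smillie, \emph{Quadratic differentials with
prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math.
Helv. 68 (1993).
\bibitem{Op} S. Opper, \emph{On auto-equivalences and complete derived
invariants of gentle algebras}, arXiv:1904.04859.
\bibitem{OPS} S. Opper, P.-G. Plamondon and S. Schroll, \emph{A geometric model
for the derived category of gentle algebras}, arXiv:1801.09659.
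\bibitem{SZ} J. Schr\"oer and A. Zimmermann, \emph{Stable endomorphism algebras
of modules over special biserial algebras}, Math. Z. 244 (2003).
\bibitem{Ta} A. Takeda, \emph{Relative stability conditions on Fukaya categories
of surfaces}, arXiv:1811.10592.
\bibitem{Wa} N. Wahl, \emph{Homological stability for mapping class groups of
surfaces}, arXiv:1006.4476.
\end{thebibliography}

\end{document}
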